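\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Acts}{\mathcal{A}}
\newcommand{\Outcome}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Optimal Robust Contracts via Diversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study robust contract design, in which a principal knows only some of the actions available to an agent. Carroll (AER 2015) found the best deterministic contract for this problem. Peng and Tang (2024) found the best randomized contract, an explicit lottery over linear contracts. In this paper, we give a short and self-contained proof of their theorem. The optimal payoff is the smallest number that satisfies a certain family of inequalities, and we observe that the slacks of these inequalities are the costs of a worst-case technology. One first-order condition then bounds the payoff of every contract, linear or not.
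\end{abstract}

\section{Introduction}
\label{sec:intro}

A principal who hires an agent sees what she produces but not what she does, so he can reward her only through a contract on the outcome~\cite{Holmstrom,GH}. In the robust version of this problem, due to Carroll~\cite{Carroll}, the principal knows only some of the agent's actions. He judges a contract by its payoff in the least favorable environment consistent with that knowledge.

Carroll showed that no deterministic contract beats the best linear one, which hands the agent a fixed share of the outcome. Kambhampati~\cite{Kambhampati} showed that a lottery over linear contracts can do strictly better. Peng and Tang~\cite{PT} then determined the optimal payoff $V$ over all lotteries, together with a lottery that attains it.

In this paper, we give a simpler proof of the theorem of Peng and Tang. The substantial half of the theorem is that no contract guarantees more than $V$. We prove it by adding one option to each known action: the agent may divert the outcome with probability $\alpha$, at a price of $-V\ln(1-\alpha)$. The enlarged technology visibly contains the known one, its costs are non-negative by the definition of $V$, and the agent keeps diverting until the principal is left with at most $V$. We also settle the degenerate case of the theorem directly, without appeal to Carroll's theorem.

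The closest earlier proof is that of~\cite{PT}, and we keep two of its ideas. Our lower bound is their envelope argument, which goes back to Myerson~\cite{Myerson}. Like them, we also use a first-order condition along mixtures with the zero outcome. Such mixtures appear already in~\cite{Carroll}, and a remark in~\cite{PT} notes that mixtures of the known distributions suffice. Our contribution is the way these mixtures are priced. Logarithmic cost curves that flatten the principal's profit occur in~\cite{PT}, in the technology design problem of Garrett, Georgiadis, Smolin, and Szentes~\cite{GGSS}, and in the disclosure problem of Deng and Li~\cite{DL}. The diversion story is in the spirit of costly state falsification~\cite{LW}.

Kambhampati, Toikka, and Vohra~\cite{KTV} obtained the optimal payoff independently of~\cite{PT}. They show that any lottery can be improved to a lottery over linear contracts, and they reach the optimum as a limit of finitely supported lotteries. A joint paper by the five authors~\cite{KPTTV} likewise reduces to linear contracts and then identifies the optimal lottery. Our proof needs no such reduction. We describe these two working papers from their abstracts, and our step-by-step comparison is with~\cite{PT}.

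Section~\ref{sec:model} sets up the model and Section~\ref{sec:idea} explains the idea. Section~\ref{sec:main} contains the theorem, its complete proof, and the comparison.

\section{Model}
\label{sec:model}

We work in Carroll's model, as formulated in~\cite{PT}.

\paragraph{Robust Contract Design.}
Outcomes lie in a compact set $\Outcome\subseteq\R_+$ that contains $0$.\footnote{Outcomes must be non-negative for linear contracts to make non-negative payments. The proof of the theorem makes no other use of their sign.} An \emph{action} is a pair $a=(F,c)$ of an outcome distribution $F\in\Delta(\Outcome)$ and a cost $c\ge 0$. A \emph{technology} is a set of actions. A \emph{contract} is a measurable function $w:\Outcome\to\R_+$, and $w_\alpha(y)=\alpha y$ is the \emph{linear} contract with slope $\alpha\in[0,1]$. The agent's utility and the principal's payoff are
\[
u(w,a)=\E_F[w(y)]-c \qquad\text{and}\qquad \pi(w,a)=\E_F[y-w(y)].
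\]
The principal knows a finite technology $\Acts_0$, and play proceeds as follows.
\begin{enumerate}
\item The principal announces a distribution over contracts, called a \emph{randomized contract}.
\item An adversary picks a technology $\Acts\supseteq\Acts_0$.
\item A contract $w$ is drawn, and the agent takes a \emph{best response}, that is, an action in $\Acts$ that maximizes $u(w,\cdot)$.
\end{enumerate}
Only technologies in which best responses exist are admitted. The \emph{guarantee} of a randomized contract is the infimum of the principal's expected payoff over the adversary's choices.

\paragraph{Tie-breaking.}
Under \emph{best} tie-breaking, the agent selects the best response that the principal likes most. Under \emph{worst} tie-breaking, she selects the one he likes least. Let $\overline{V_P}(\Acts_0)$ and $\underline{V_P}(\Acts_0)$ be the suprema of the guarantee over all randomized contracts under these two rules, so that $\overline{V_P}(\Acts_0)\ge\underline{V_P}(\Acts_0)$.

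\paragraph{Non-triviality Assumption.}
The set $\Acts_0$ contains the null action $(\delta_0,0)$, where $\delta_0$ is the point mass at $0$. It also contains some action $(F,c)$ with $\E_F[y]>c$.

\section{Diversion in Robust Contract Design}
\label{sec:idea}

This section is motivation only, and the proofs do not depend on it. Fix a target payoff $v>0$. For a known action $(F,c)$ and a number $\alpha\in[0,1)$, consider the quantity
\begin{equation}
\label{eq:slack}
c-\alpha\,\E_F[y]-v\ln(1-\alpha).
\end{equation}
Its sign decides which player can enforce the target.

\paragraph{The principal's side.}
Suppose that \eqref{eq:slack} is negative for some known action and some $\alpha$. The agent's utility under slope $\alpha$ then exceeds $-v\ln(1-\alpha)$. The envelope argument turns this into a guarantee of more than $v$ for a suitable lottery over the slopes in $[0,\alpha]$.

\paragraph{The adversary's side.}
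Suppose instead that \eqref{eq:slack} is never negative. Then it is a legitimate \emph{cost}. It is the net cost to an agent who takes the action $(F,c)$, pockets the outcome with probability $\alpha$ so that the principal sees $0$, and pays $-v\ln(1-\alpha)$ to cover her tracks. Offer her any contract with $w(0)=0$, and let $p$ be the principal's payoff at her current choice of $\alpha$. Diverting a little more has marginal benefit $p/(1-\alpha)$ and marginal price $v/(1-\alpha)$. She therefore stops only when $p\le v$.

\medskip
The optimal payoff should thus be the smallest $v$ for which \eqref{eq:slack} is never negative.

\section{Optimal Randomized Contracts}
\label{sec:main}

For $\alpha\in[0,1)$, let
\[
\underline{u}(\alpha)=\max_{(F,c)\in\Acts_0}\bigl(\alpha\,\E_F[y]-c\bigr)
\qquad\text{and}\qquad
L(\alpha)=-\ln(1-\alpha),
\]
and let $R(\alpha)=\underline{u}(\alpha)/L(\alpha)$ for $\alpha>0$. For small $\alpha$, every known action with positive cost is worse for the agent than the null action, so the maximum is attained at cost zero. Since $L(\alpha)/\alpha\to1$ as $\alpha\to0$, the ratio $R$ extends continuously to $[0,1]$ with
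\begin{equation}
\label{eq:ends}
R(0)=\max\{\E_F[y] : (F,0)\in\Acts_0\}
\qquad\text{and}\qquad R(1)=0.
\end{equation}
Let $\alpha^*$ be any maximizer of $R$, and put $V=R(\alpha^*)$. By non-triviality, $R$ is positive just below $1$, so $V>0$ and $\alpha^*<1$. The definition of $V$ gives
\begin{equation}
\label{eq:key}
c-\alpha\,\E_F[y]+V L(\alpha)\ \ge\ 0
\qquad\text{for all $(F,c)\in\Acts_0$ and $\alpha\in[0,1)$.}
\end{equation}

For $\beta\in(0,1)$, let $G_\beta$ be the randomized linear contract whose slope has cumulative distribution function
\[
\frac{L(\alpha)}{L(\beta)}=\frac{\ln(1-\alpha)}{\ln(1-\beta)},\qquad \alpha\in[0,\beta].
\]
Let $G_0$ be the deterministic contract $w_0$.

\begin{theorem}[Peng and Tang~\cite{PT}]
\label{thm:main}
We have
\[
\overline{V_P}(\Acts_0)=\underline{V_P}(\Acts_0)=V=\frac{\underline{u}(\alpha^*)}{-\ln(1-\alpha^*)},
\]
where the ratio is read as a limit if $\alpha^*=0$. The randomized linear contract $G_{\alpha^*}$ guarantees $V$. It does so under every tie-breaking rule if $\alpha^*>0$, and under best tie-breaking if $\alpha^*=0$.
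\end{theorem}

We prove one lemma for each player.

\begin{lemma}
\label{lem:lower}
For $\beta\in(0,1)$, the contract $G_\beta$ guarantees at least $R(\beta)$ under every tie-breaking rule. The contract $G_0$ guarantees at least $R(0)$ under best tie-breaking.
\end{lemma}

\begin{lemma}
\label{lem:upper}
There is a technology $\Acts^*\supseteq\Acts_0$ in which every contract $w$ has a best response, and every best response gives the principal at most $V$.
\end{lemma}

The theorem follows at once. The bound of Lemma~\ref{lem:upper} holds for each realized contract, so $\overline{V_P}(\Acts_0)\le V$. Lemma~\ref{lem:lower} gives $\underline{V_P}(\Acts_0)\ge\sup_{0<\beta<1}R(\beta)=V$, and taking $\beta=\alpha^*$ gives the claims about $G_{\alpha^*}$.

\subsection{Proof of Lemma~\ref{lem:lower}}

Fix $\Acts\supseteq\Acts_0$. Under $w_0$, every action of cost zero is a best response, so best tie-breaking yields at least $R(0)$ by \eqref{eq:ends}.

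Now let $\beta>0$. Let $e(\alpha)$ be the expected outcome of the action chosen under $w_\alpha$, and let $U(\alpha)$ be the agent's utility from it. Then $U(0)=0$ and $U(\beta)\ge\underline{u}(\beta)$. The action chosen under $w_\alpha$ is also available under $w_{\alpha'}$, so
\[
U(\alpha)-U(\alpha')\le(\alpha-\alpha')\,e(\alpha)\qquad\text{for all }\alpha,\alpha'\in[0,\beta].
\]
Adding this to the same inequality with $\alpha$ and $\alpha'$ exchanged shows that $e$ is non-decreasing, and hence Riemann integrable. Summing it over consecutive points of ever finer partitions of $[0,\beta]$ gives $U(\beta)\le\int_0^\beta e(\alpha)\dd\alpha$. The slope has density $1/((1-\alpha)L(\beta))$, so the principal's expected payoff is
\[
\int_0^\beta\frac{(1-\alpha)\,e(\alpha)}{(1-\alpha)\,L(\beta)}\dd\alpha
\ \ge\ \frac{U(\beta)}{L(\beta)}\ \ge\ R(\beta).
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:upper}}

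Let $\Acts^*$ consist of the actions
\[
a^\alpha=\Bigl((1-\alpha)F+\alpha\,\delta_0,\ \ c-\alpha\,\E_F[y]+V L(\alpha)\Bigr),
\qquad a=(F,c)\in\Acts_0,\quad \alpha\in[0,1).
\]
Their costs are non-negative by \eqref{eq:key}, and $\Acts^*\supseteq\Acts_0$ because $a^0=a$.

Fix a contract $w$.\footnote{We may assume that $w$ has finite expectation under each known distribution. Otherwise the best responses are the actions with infinite expected payment, and they give the principal $-\infty$.} Substituting the definition of $a^\alpha$ gives
\[
u(w,a^\alpha)=u(w,a)+\alpha\bigl(\pi(w,a)+w(0)\bigr)-V L(\alpha).
\]
For each of the finitely many $a\in\Acts_0$, this is continuous in $\alpha$ and tends to $-\infty$ as $\alpha\to1$. Hence a best response exists. At any best response $a^\alpha$, the right derivative in $\alpha$ is at most zero, which says that $\pi(w,a)+w(0)\le V/(1-\alpha)$. Therefore
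\[
\pi(w,a^\alpha)=(1-\alpha)\bigl(\pi(w,a)+w(0)\bigr)-w(0)\ \le\ V-w(0)\ \le\ V.
\]
This proves the lemma, and with it Theorem~\ref{thm:main}. \qed

\begin{remark*}
Carroll~\cite{Carroll} takes contracts to be continuous and technologies to be compact (with the weak topology on distributions), and he allows $\Acts_0$ to be infinite. The proof covers this setting too. Write $\bar y=\max\Outcome$.
\begin{itemize}
\item \emph{The worst-case technology can be made compact.} We have $V\le\bar y$, because $\underline{u}(\alpha)\le\alpha\bar y\le L(\alpha)\bar y$. Keep only the actions $a^\alpha$ with $\alpha\le\bar\alpha=1-V/\bar y$. They form a continuous image of $\Acts_0\times[0,\bar\alpha]$, so best responses exist. If a best response has $\alpha<\bar\alpha$, the argument above applies. If it has $\alpha=\bar\alpha$, its expected outcome is already at most $(1-\bar\alpha)\bar y=V$.

\item \emph{The known technology may be any compact set.} Apart from the existence of best responses, finiteness was used only for the limit $R(0)$ in \eqref{eq:ends}. Let $e_0$ be the maximum that appears there, and let $(F_\alpha,c_\alpha)$ attain $\underline{u}(\alpha)$. Then $e_0\le\underline{u}(\alpha)/\alpha\le\E_{F_\alpha}[y]$ and $c_\alpha\le\alpha\bar y$. As $\alpha\to0$, every limit point of these actions is a known action of cost zero, so $\underline{u}(\alpha)/\alpha\to e_0$.
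\end{itemize}
\end{remark*}

\subsection{Comparison with the Proof of Peng and Tang}

\paragraph{Upper bound.}
Peng and Tang start from the output schedule $e^*(\alpha)=V/(1-\alpha)$ and derive a cost schedule $c^*$ from Myerson's payment formula. The resulting curve assigns the cost $e-V-V\ln(e/V)$ to an expected outcome $e\ge V$, and they attach a flat piece for $e\le V$. They must then prove that every known action lies on or above this curve, and differentiate the agent's utility through $c^*\circ(e^*)^{-1}$.

In $\Acts^*$, the actions obtained from a known action with positive expected outcome have cost $e-V\ln e$ plus a constant. So the curve has the same shape, but each known action carries its own vertical translate, which passes through that action. This is the source of the simplification. Containment is the identity $a^0=a$, feasibility is the definition of $V$, and the agent's utility is an affine function of $\alpha$ minus $VL(\alpha)$. The two schedules, the inverse function, the flat piece and the containment claim are no longer needed.

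\paragraph{Lower bound.}
For $\alpha^*>0$, our argument is theirs, written without the two intermediate linear programs and without assuming differentiability. For $\alpha^*=0$, they identify $V$ with the optimal deterministic payoff by means of the inequality $1-\sqrt{1-x+x\ln x}\le\sqrt{x}$, and then invoke Carroll's theorem. Here that case is the first paragraph of the proof of Lemma~\ref{lem:lower}.

\end{document}
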